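\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Quasi-compactness for dominated operators: an elementary proof with application to weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Villemonais' domination principle: if $P$, $K$ and $S$ are positive operators on a Banach lattice, $K$ is compact and $P\leq K+S$, then the essential spectral radius of $P$ is at most the spectral radius of $S$. The original proof rests on the compact domination theorem of Aliprantis and Burkinshaw. Ours uses no domination theorem. It combines two elementary inequalities on signed sums with the extraction of a subsequence, and it does not require $P-S$ to have a positive part.

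We then derive from the same argument the monotonicity of the essential spectral radius and a Lyapunov type criterion on weighted supremum spaces.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The long time behaviour of a positive operator, such as the transition kernel of a killed Markov process, is governed by finitely many eigenvalues as soon as its essential spectral radius $\ress$ is smaller than its spectral radius $r$. Since a kernel is often known only through upper bounds, one would like to estimate $\ress$ from such bounds alone. The main theorem of Villemonais~\cite[Theorem~1]{Villemonais2025} does so: for positive operators $P$, $K$, $S$ on a Banach lattice, with $K$ compact,
\begin{equation}
\label{eq:principle}
0\leq P\leq K+S\quad\Longrightarrow\quad \ress(P)\leq r(S),
\end{equation}
provided that the operator $P-S$ has a positive part $(P-S)_+$.

Our first aim is to prove~\eqref{eq:principle} by a direct and elementary argument. Our second aim is to obtain in the same way its two basic consequences on weighted supremum spaces, namely \cite[Corollary~4 and Proposition~5]{Villemonais2025}. We do not revisit the results of~\cite{Villemonais2025} on the asymptotics of iterates and on quasi-stationary distributions.

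\medskip

The subject goes back to Dodds and Fremlin~\cite{DoddsFremlin1979} and Pitt~\cite{Pitt1979}. In~\cite{DoddsFremlin1979}, the authors show that a positive operator dominated by a compact one is compact when the lattice and its dual have order continuous norms. In~\cite{AB1980}, Aliprantis and Burkinshaw show that its cube is compact on any Banach lattice; the same holds for a product of three such operators~\cite[Theorem~5.14]{AB2006}. The essential spectral radius is not monotone in general~\cite{PagterSchep1988}. Results under additional assumptions are found in~\cite{Caselles1987,PagterSchep1988,Martinez1993,RabigerWolff1997,Troitsky2004} and, for kernels, in~\cite{Wu2004,Hennion2007}.

The only earlier proof of~\eqref{eq:principle} that we know of is that of~\cite{Villemonais2025}. There, the author expands the powers of $P=(P-S)_++P\wedge S$, discards the terms with at least three factors $(P-S)_+$ by the Aliprantis--Burkinshaw theorem, bounds the others to get $\ress(P)\leq\|S\|$, and applies this bound to the powers of $P$. Most of the work is thus carried by the Aliprantis--Burkinshaw theorem. Its standard proof~\cite[Chapter~5]{AB2006} uses duality, together with the Dodds--Fremlin analysis of operators on order intervals, which itself relies on approximation results in lattices of operators.

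Our proof dispenses with this theory, and also with the decomposition and the powers of $P$. For $|\lambda|>r(S)$, approximate eigenvectors of $P$ satisfy $|f|\leq A|f|$ up to a small error, where $A=(|\lambda|-S)^{-1}K$ is compact. We apply this to signed sums of $N$ approximate eigenvectors. With random signs, such a sum has size at most of order $\sqrt N$. On the other hand, if each term may be chosen between two candidates, the sum oscillates by the total of the $N$ gaps between candidates. Compactness of $A$ provides a common bound for all these choices, and so the gaps must vanish in the limit. Apart from the first properties of Banach lattices, we use only Ramsey's theorem and the usual Fredholm description of $\ress$, neither of which involves positivity.

Several ingredients are borrowed. Taking moduli of approximate eigenvectors is a standard device of Perron--Frobenius theory, used for domination problems in~\cite{Caselles1987,RabigerWolff1997}. The extraction by Ramsey's theorem is that of Brunel and Sucheston~\cite{BrunelSucheston1974}. The comparison of $N$ with $\sqrt N$ is inspired by Grothendieck's theorem~\cite{Grothendieck1954} that, for a finite measure and $p<\infty$, a closed subspace of $L^p$ contained in $L^\infty$ is finite dimensional.

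\medskip

Section~\ref{sec:dom} contains the proof of~\eqref{eq:principle}. Weighted spaces are treated in Section~\ref{sec:weighted}.

\section{Quasi-compactness by domination and random signs}
\label{sec:dom}

In this section, we recall the two classical facts that we need, and then state and prove the domination principle.

Let $(B,\|\cdot\|)$ be a complex Banach lattice. A real lattice is handled by complexification, which changes neither $r$ nor $\ress$. The modulus $|f|=\sup_{t\in\mathbb R}\re(e^{it}f)$ has the same norm as $f$ and satisfies
\[
|\re f|\vee|\im f|\leq|f|\leq|\re f|+|\im f|.
\]
The lattice operations are continuous and inequalities pass to norm limits. A positive operator $Q$ is bounded and satisfies $|Qf|\leq Q|f|$. For a bounded operator $P$, we set
\[
\ress(P)=\lim_{n\to\infty}\ \inf\left\{\|P^n-K\|^{1/n}:\ K\text{ compact}\right\},
\]
and we call $P$ \emph{quasi-compact} when $\ress(P)<r(P)$.

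\medskip\noindent\textbf{(F) Fredholm criterion.}
\textit{Let $P$ be a bounded operator and $\rho\geq0$. Assume that, whenever $|\lambda|>\rho$, every bounded sequence $(f_n)$ with $(\lambda-P)f_n\to0$ has a convergent subsequence. Then $\ress(P)\leq\rho$.}

\smallskip
This is the description of $\ress$ as the radius of the semi-Fredholm essential spectrum~\cite[Sections~1.3 and~1.4]{EdmundsEvans2018}, valid on any complex Banach space. Indeed, the assumption implies that $\lambda-P$ has a finite dimensional kernel and is bounded below on a closed complement of it, so that it is semi-Fredholm. Its index is constant on the connected set $\{|\lambda|>\rho\}$ and vanishes for large $|\lambda|$. Hence $\lambda-P$ is invertible modulo compact operators on this set, and $\ress(P)$ is the spectral radius of $P$ modulo compact operators.

\medskip\noindent\textbf{(R) Ramsey extraction.}
\textit{Consider countably many maps $\Phi$, each defined on the tuples of integers $0\leq n_1<\dots<n_N$ of some length $N$, and each with relatively compact range in $B$. There is an infinite set of integers along which every $\Phi(n_1,\dots,n_N)$ converges as $n_1\to\infty$, uniformly in $n_2,\dots,n_N$, to a constant.}

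\smallskip
Ramsey's theorem~\cite{Ramsey1930} states that, if the $N$-element subsets of an infinite set are given finitely many colours, then some infinite subset has all its $N$-element subsets of one colour. Partitioning the range of $\Phi$ into finitely many sets of diameter at most $1/k$, we can therefore shrink any infinite set to one on which $\Phi$ varies by at most $1/k$. A diagonal extraction over the pairs $(\Phi,k)$ gives~(R).

\begin{theorem}
\label{thm:main}
Let $P$, $K$ and $S$ be positive operators on $B$, with $K$ compact and $P\leq K+S$. Then $\ress(P)\leq r(S)$. In particular, $P$ is quasi-compact if $r(S)<r(P)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda\in\mathbb C$ with $|\lambda|>r(S)$ and set $T=\lambda-P$. For all $f\in B$,
\[
|\lambda|\,|f|\leq P|f|+|Tf|\leq S|f|+K|f|+|Tf|.
\]
Subtracting $S|f|$ and applying the positive operator $R=(|\lambda|-S)^{-1}=\sum_{k\geq0}|\lambda|^{-k-1}S^k$, we get
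\[
|f|\leq RK|f|+R|Tf|.
\]
The theorem now follows from~(F) and from the next lemma, applied with $A=RK$ and $C=\|R\|$.
\end{proof}

\begin{lemma}
\label{lem:key}
Let $A$ be a positive compact operator, $T$ a bounded operator and $C$ a constant such that
\begin{equation}
\label{eq:key}
\big\|(|f|-A|f|)_+\big\|\leq C\|Tf\|,\quad\forall f\in B.
\end{equation}
Then every bounded sequence $(f_n)$ with $Tf_n\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We write $\mathbb E$ for the average over $\eps\in\{-1,1\}^N$.

\medskip\noindent\textit{Step 1. Two inequalities on signed sums.}
For all elements $a_i$, $a_{i,0}$, $a_{i,1}$ of $B$, $1\leq i\leq N$, we have
\begin{align}
\mathbb E\,\Big|\sum_{i=1}^N\eps_ia_i\Big|&\leq2\sqrt N\,\sup_{1\leq i\leq N}|a_i|,\label{eq:mean}\\
\sum_{i=1}^N|a_{i,0}-a_{i,1}|&\leq4\sup_{\sigma\in\{0,1\}^N}\Big|\sum_{i=1}^N\eps_ia_{i,\sigma_i}\Big|,\quad\forall\eps\in\{-1,1\}^N.\label{eq:osc}
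\end{align}
Separating real and imaginary parts, it suffices to prove them for real elements, with the constants halved.

For~\eqref{eq:mean}, let $h=\sup_i|a_i|$. The identity $\frac12(|g+a|+|g-a|)=|g|\vee|a|$ shows that replacing one $a_i$ by $h$ does not decrease the average. The average is therefore at most $\mathbb E|\sum_i\eps_i|\,h\leq\sqrt N\,h$.

For~\eqref{eq:osc}, let $g_\sigma=\sum_i\eps_ia_{i,\sigma_i}$. Since $|a-b|=a\vee b-a\wedge b$ and addition distributes over $\vee$ and $\wedge$, the left-hand side equals $\sup_\sigma g_\sigma-\inf_\sigma g_\sigma$, which is at most $2\sup_\sigma|g_\sigma|$.

\medskip\noindent\textit{Step 2. Choice of the subsequence.}
Set $M(f)=|f|\vee A|f|$, so that $|f|\leq M(f)$ and, by~\eqref{eq:key}, $\|M(f)-A|f|\,\|\leq C\|Tf\|$. Since $A$ is compact, (R) allows us to assume, after passing to a subsequence, that for all $N\geq1$ and $\eps\in\{-1,1\}^N$ the limit
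\begin{equation}
\label{eq:limits}
v_\eps:=\lim_{\substack{n_1<\dots<n_N\\ n_1\to\infty}}A\Big|\sum_{i=1}^N\eps_if_{n_i}\Big|
=\lim_{\substack{n_1<\dots<n_N\\ n_1\to\infty}}M\Big(\sum_{i=1}^N\eps_if_{n_i}\Big)
\end{equation}
exists. The second equality holds because $Tf_n\to0$. We write $u=v_{(1)}$ and $w=v_{(1,-1)}$. As $|f_n-f_m|\leq M(f_n-f_m)\to w$ when $m>n\to\infty$, the subsequence is Cauchy as soon as $w=0$.

\medskip\noindent\textit{Step 3. Proof that $w=0$.}
Fix $N$. By Step~1, for all $n$,
\begin{align*}
\mathbb E\,\Big|\sum_{i=1}^N\eps_if_{n+i}\Big|&\leq2\sqrt N\,\sup_{1\leq i\leq N}M(f_{n+i}),\\
\sum_{i=1}^N|f_{n+2i}-f_{n+2i+1}|&\leq4\sup_{\sigma\in\{0,1\}^N}M\Big(\sum_{i=1}^N\eps_if_{n+2i+\sigma_i}\Big),\quad\forall\eps\in\{-1,1\}^N.
\end{align*}
Both suprema have a fixed finite number of terms. When $n\to\infty$, each term of the first tends to $u$. Each term of the second tends to $v_\eps$, whatever $\sigma$ is, because the indices $n+2i+\sigma_i$ increase strictly with $i$. Applying $A$ to both inequalities and letting $n\to\infty$, we thus obtain from~\eqref{eq:limits}
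\[
\mathbb E\,v_\eps\leq2\sqrt N\,Au\qquad\text{and}\qquad Nw\leq4Av_\eps,\quad\forall\eps\in\{-1,1\}^N.
\]
Averaging the second inequality and using the first gives
\[
0\leq Nw\leq8\sqrt N\,A^2u.
\]
Since $u$ and $w$ do not depend on $N$, we conclude that $w=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} omits the assumption of~\cite[Theorem~1]{Villemonais2025} that $(P-S)_+$ is well defined. This is a minor gain: the assumption can also be removed by applying that theorem to the adjoints, since the dual lattice is Dedekind complete. Our contribution is the proof.
\end{remark}

\begin{remark}
The same argument reproves the Aliprantis--Burkinshaw theorem. Let $0\leq Q_j\leq K_j$ with $K_j$ compact, $j=1,2,3$. Let $(f_n)$ be bounded, $g_n=Q_1f_n$ and $h_n=Q_2g_n$. By~(R), we may assume that
\[
K_1|f_n|\to u,\qquad K_2\Big|\sum_i\eps_ig_{n_i}\Big|\to v_\eps,\qquad K_3|h_{n_1}-h_{n_2}|\to w.
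\]
Since $|g_n|\leq K_1|f_n|$, inequality~\eqref{eq:mean} gives $\mathbb E\,v_\eps\leq2\sqrt N\,K_2u$. Since $|\sum_i\eps_ih_{n_i}|\leq K_2|\sum_i\eps_ig_{n_i}|$, inequality~\eqref{eq:osc} gives $Nw\leq4K_3v_\eps$. Hence $w=0$, the sequence $(Q_3h_n)$ is Cauchy, and $Q_3Q_2Q_1$ is compact.
\end{remark}

\section{Monotonicity and Lyapunov type criterion in weighted spaces}
\label{sec:weighted}

In this section, we apply Lemma~\ref{lem:key} with an operator $A$ of rank at most one. Let $(E,\mathcal E)$ be any measurable space and let $V:E\to(0,+\infty)$ be measurable. We denote by $L^\infty(V)$ the Banach lattice of measurable functions $f:E\to\mathbb C$ for which $\|f\|_V=\sup_E|f|/V$ is finite.

The following criterion is an inequality of Doeblin--Fortet type (compare with~\cite{Hennion1993}) which only needs to be checked on non-negative functions.

\begin{proposition}
\label{prop:cone}
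Let $P$ be a positive operator and $K$ a compact operator on $L^\infty(V)$, and let $\theta\geq0$. If
\begin{equation}
\label{eq:cone}
\|Pf\|_V\leq\|Kf\|_V+\theta\|f\|_V,\quad\forall f\in L^\infty(V),\ f\geq0,
\end{equation}
then $\ress(P)\leq\theta$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Fix $|\lambda|>\theta$, and set $T=\lambda-P$ and $\eta=(|\lambda|-\theta)/2$. Cover the image of the unit ball under $K$ by finitely many balls of radius $\eta/2$, with centres $g_j$, and choose functionals $\ell_j$ of norm at most one with $\ell_j(g_j)=\|g_j\|_V$. Then
\[
\|Kf\|_V\leq\max_j|\ell_j(Kf)|+\eta\|f\|_V,\quad\forall f\in L^\infty(V).
\]
Every bounded functional on a Banach lattice is a linear combination of positive ones. So there is a positive functional $\varphi$ with $\max_j|\ell_j(Kf)|\leq\varphi(f)$ for all $f\geq0$. By~\eqref{eq:cone}, for all $f\in L^\infty(V)$,
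\[
|\lambda|\,\|f\|_V\leq\big\|P|f|\big\|_V+\|Tf\|_V\leq\varphi(|f|)+(\theta+\eta)\|f\|_V+\|Tf\|_V,
\]
and hence
\[
|f|\leq\|f\|_V\,V\leq\eta^{-1}\varphi(|f|)\,V+\eta^{-1}\|Tf\|_V\,V.
\]
Thus~\eqref{eq:key} holds with $Af=\eta^{-1}\varphi(f)V$ and $C=\eta^{-1}$. We conclude by Lemma~\ref{lem:key} and~(F).
\end{proof}

The next two corollaries contain \cite[Corollary~4]{Villemonais2025} and \cite[Proposition~5]{Villemonais2025}, which are stated there for kernels on a countably generated space.

\begin{corollary}
\label{cor:monotone}
If $0\leq P\leq Q$ are operators on $L^\infty(V)$, then $\ress(P)\leq\ress(Q)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
For $n\geq1$, $K$ compact and $f\geq0$, we have
\[
\|P^nf\|_V\leq\|Q^nf\|_V\leq\|Kf\|_V+\|Q^n-K\|\,\|f\|_V.
\]
Proposition~\ref{prop:cone} gives $\ress(P)^n=\ress(P^n)\leq\|Q^n-K\|$. It remains to take $n$-th roots, the infimum over $K$ and the limit in $n$.
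\end{proof}

\begin{corollary}
\label{cor:lyapunov}
Let $P$ be a positive operator and $K$ a compact positive operator on $L^\infty(V)$. Assume that, for some $E_K\subset E$ and $\theta_1,\theta_2\geq0$,
\begin{enumerate}[i)]
\item $PV\leq\theta_1V$ on $E\setminus E_K$;
\item $Pf\leq Kf+\theta_2\|f\|_V\,V$ on $E_K$, for all non-negative $f\in L^\infty(V)$.
\end{enumerate}
Then $\ress(P)\leq\theta_1\vee\theta_2$. In particular, $P$ is quasi-compact if $\theta_1\vee\theta_2<r(P)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:lyapunov}]
For $f\geq0$, we have $Pf\leq\|f\|_V\,PV\leq\theta_1\|f\|_V\,V$ on $E\setminus E_K$. Together with {\em ii)}, this gives~\eqref{eq:cone} with $\theta=\theta_1\vee\theta_2$.
\end{proof}

\end{document}
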